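\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Heavy Traffic Convergence]{Heavy Traffic Convergence: From Processing Networks to Controlled Diffusions}
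\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian control problems serve as heavy traffic substitutes for scheduling problems in stochastic processing networks. We justify this substitution for general open networks with renewal-reward primitives. An activity may occupy several servers and may consume or produce several kinds of jobs, the static planning problem may have many solutions, and the workload may have any dimension. The limit is a singular control problem with state constraints in which drift and covariance are also controlled. We prove that the sets of attainable occupation measures, cut off by a moment bound, converge in the Hausdorff metric, and that the optimal discounted holding costs converge. In particular, the lower bound of Atar, Castiel and Reiman for parallel server systems is asymptotically attained for any number of classes and servers.
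\end{abstract}

\section{Introduction}

A stochastic processing network consists of buffers that hold jobs and of activities that transform them, subject to capacity constraints. Optimal scheduling in such a network is rarely tractable. Harrison \cite{H88,H00} proposed to replace it, when the servers are nearly saturated, by a control problem for Brownian motion. The substitute has a smaller effective dimension \cite{HVM}, and it can be studied with stochastic calculus.

This raises the question whether the substitute has the right value: do the optimal costs of the networks converge to it? We refer to \cite{W16} for a survey of this program. Positive answers are known under restrictions on the network, on the underlying linear program, or on the dimension of the workload. To our knowledge, the general case has remained open. We settle it for discounted costs and open networks with renewal-reward primitives.

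We first describe the two models. In the \(n\)-th network, the buffer contents are
\[
Q(t)=Q(0)+\sum_{j=1}^J F^n_j(T_j(t))\in\R^d_+,\qquad \dot T(t)\in\Lambda .
\]
Here \(T_j\) is the cumulative work spent on activity \(j\), \(F^n_j\) is the net flow that it generates, and \(\Lambda\) is a polytope of allocations. An allocation \(x\) has the first order mean flow \(Rx\). Two objects determine the limit:
\[
\Lambda_0:=\{x\in\Lambda\colon Rx=0\},\qquad K:=\{sRx\colon s\geq0,\ x\in\Lambda\}.
\]
The elements of \(\Lambda_0\), called \emph{modes}, can be used for a long time. The cone \(K\) contains the displacements that take a negligible time on the diffusion scale. The limiting dynamics are
\begin{equation}\label{eq:intro}
Z_t=z+\int_0^t b(\alpha_s)\,ds+\int_0^t\Gamma(\alpha_s)^{1/2}\,dB_s+U_t\in\R^d_+,
\end{equation}
where \(\alpha\) takes values in \(\Lambda_0\) and \(U\) has increments in \(K\). If there is only one mode, this is Harrison's Brownian control problem.

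Our main result, Theorem~\ref{theo:main}, compares the two models through everything that they can achieve. The sets of discounted occupation measures of \(Q(n\,\cdot)/\sqrt n\) converge to the corresponding set for \eqref{eq:intro}, and the optimal costs converge with them. Besides moment conditions, we only require that a mode exists and that the buffers can be filled one after the other from the empty state. For linear costs, uniformly integrable second moments suffice.

We turn to earlier work. With a unique mode and a one-dimensional workload, explicit asymptotically optimal policies are given in \cite{AK,BW,DL}. The closest results for higher-dimensional workloads are due to Budhiraja and Ghosh. They proved an asymptotic lower bound \cite{BG06} and then the convergence of the values \cite{BG12}. These papers assume a unique mode and a \emph{unitary} network, in which each activity uses one server and one input buffer. For resource sharing networks, which are not unitary, the policies of \cite{BJ} approach a benchmark that need not be the optimal value.

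Multiple modes were studied by Atar, Castiel and Reiman. For parallel server systems with a one-dimensional workload, they showed that a problem with drift and variance control gives an asymptotic lower bound \cite{ACR1}. They matched it for two classes and two servers \cite{ACR2}. We know of no matching upper bound for general systems of this kind, and of no limit theorem with both multiple modes and a higher-dimensional workload. Theorem~\ref{theo:main} provides both. It also allows assembly, splitting and the simultaneous use of servers.

The approach comes from Criens \cite{C24}, who proved that the uncertainty sets of discrete time robust market models converge in the Hausdorff metric to those of diffusions with drift and volatility uncertainty. As there, we establish an ``upper'' and a ``lower'' inclusion and deduce the convergence of values from them. For the lower inclusion, we follow his idea of carrying the driving noise along with the state: a diffusion control is approximated by a piecewise constant function of its driver, which is then evaluated at the driver of the discrete model. Finitely valued approximations of this kind also appear in \cite{KM,BG12}, and periodic review goes back to \cite{H96}. For the upper inclusion we use multiparameter optional sampling \cite{K80}, which was applied to networks in \cite{BG06}.

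The main obstacle, absent from \cite{C24}, is the state constraint. An activity cannot run when one of its input buffers is empty, and a general network has no natural reflection map. We overrule the planned allocation by a filling rule whose effect on every buffer is nonnegative. Its total effect is then bounded, path by path, by the amount by which the plan violates the constraint; see \eqref{eq:reflection}. No large deviation estimates are needed.

Section~\ref{sec:main} contains the models and the main theorem, and Section~\ref{sec:app} gives applications. The driver is analyzed in Section~\ref{sec:driver}. The two inclusions are proved in Section~\ref{sec:incl} and combined in Section~\ref{sec:pf}.

\section{From Networks to Diffusions}\label{sec:main}

We introduce the primitives, then the two control problems, and finally the convergence result. Inequalities between vectors are understood coordinatewise, and \(y^-\) is the vector of negative parts of \(y\).

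\subsection{The Primitives and Assumptions}

There are \(d\) buffers and \(J\) activities. Let \(\mathcal S\subset\R^J_+\) be a nonempty finite set of \emph{schedules}, i.e., of vectors of rates at which the activities can run together. Its convex hull \(\Lambda\) is the set of \emph{allocations}. Activity \(j\) has a set \(I_j\subset\{1,\dots,d\}\) of input buffers. Arrival streams are activities with \(I_j=\emptyset\).

In the \(n\)-th network, the \(k\)-th run of activity \(j\) requires \(v^n_{j,k}>0\) units of work. On completion, it changes the buffer contents by \(\xi^n_{j,k}\in\R^d\). For fixed \(n\), the pairs \((v^n_{j,k},\xi^n_{j,k})\) are independent, and their law does not depend on \(k\). There is a constant \(\beta>0\) such that the \(i\)-th coordinate of \(\xi^n_{j,k}\) is at least \(-\beta\) for \(i\in I_j\), and nonnegative for \(i\notin I_j\). An independent uniform random variable \(\zeta\) is available for randomization. We set
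\[
R^n_j:=\frac{E[\xi^n_{j,1}]}{E[v^n_{j,1}]},\qquad \eta^n_{j,k}:=\xi^n_{j,k}-v^n_{j,k}R^n_j .
\]

\begin{SA}\label{SA:1}
There is a \(q\geq2\) such that, for every \(j\), the family \(\{|v^n_{j,1}|^q+|\xi^n_{j,1}|^q\colon n\in\mathbb N\}\) is uniformly integrable. There are \(\bar v_j>0\), \(R_j,b_j\in\R^d\) and \(\Gamma_j\in\R^{d\times d}\) such that
\[
E[v^n_{j,1}]\to\bar v_j,\qquad \sqrt n\,(R^n_j-R_j)\to b_j,\qquad \operatorname{Cov}(\eta^n_{j,1})\to\bar v_j\Gamma_j .
\]
\end{SA}

For \(x\in\R^J\), write \(Rx:=\sum_jx_jR_j\), \(b(x):=\sum_jx_jb_j\) and \(\Gamma(x):=\sum_jx_j\Gamma_j\).

\begin{SA}\label{SA:2}
The set \(\Lambda_0=\{x\in\Lambda\colon Rx=0\}\) is nonempty.
\end{SA}

\begin{SA}\label{SA:3}
The buffers are numbered so that, for every \(i\), there is an \(x^{(i)}\in\Lambda\) with
\[
Rx^{(i)}\geq0,\qquad (Rx^{(i)})_i>0,\qquad x^{(i)}_j=0\ \text{ unless }\ I_j\subset\{1,\dots,i-1\}.
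\]
\end{SA}

These three assumptions are in force throughout. The last one expresses that the network is open.

\begin{remark}\label{rem:open}
Suppose that \(\Lambda\) contains an allocation \(x^{(0)}\) that runs only arrival streams, as well as \(x^{(0)}+\eps e_j\) for every other activity \(j\) and some \(\eps>0\). Suppose also that each buffer \(i\) either has \((Rx^{(0)})_i>0\), or has \((R_j)_i>0\) for one of these other activities with \(I_j\subset\{1,\dots,i-1\}\). Then Standing Assumption~\ref{SA:3} holds. In the first case, take \(x^{(i)}=x^{(0)}\). In the second, take a convex combination of \(x^{(0)},\dots,x^{(i-1)}\) and \(x^{(0)}+\eps e_j\) with positive weights, the last of which is small.
\end{remark}

\subsection{The Network and Diffusion Frameworks}

Define
\[
N^n_j(s):=\max\{k\geq0\colon v^n_{j,1}+\dots+v^n_{j,k}\leq s\},\qquad F^n_j(s):=\sum_{k\leq N^n_j(s)}\xi^n_{j,k}.
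\]
For \(k\in\mathbb N^J\), let \(\cG^n_k\) be generated by \(\zeta\) and the pairs \((v^n_{j,l},\xi^n_{j,l})\) with \(l\leq k_j\), \(j\leq J\).

\begin{definition}\label{def:policy}
A \emph{policy} for the \(n\)-th network with initial state \(z\in\R^d_+\) is a process \(T\) with Lipschitz paths, \(T(0)=0\) and \(\dot T\in\Lambda\) a.e., that has the following properties.
\begin{enumerate}
\item[(a)] \(Q(t):=\sqrt n\,z+\sum_jF^n_j(T_j(t))\geq0\) for all \(t\geq0\).
\item[(b)] Let \(\kappa_j(t):=N^n_j(T_j(t))+1\). For all \(s\leq t\) and \(k\in\mathbb N^J\), the variables \(\1_{\{\kappa(t)=k\}}\) and \(T(s)\1_{\{\kappa(t)=k\}}\) are \(\cG^n_k\)-measurable.
\end{enumerate}
The policy is \emph{elementary} if, in addition, \(\dot T\) is piecewise constant with values in \(\mathcal S\), it is computed from the past of \((Q,T)\) and a finitely valued function of \(\zeta\), and an activity runs only while each of its input buffers holds at least \(2J\beta\) units.
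\end{definition}

Part (b) says that the controller may inspect the current run of each activity, but no later run. Every measurable rule that selects piecewise constant rates from the observed past satisfies it. Indeed, on \(\{\kappa(t)=k\}\), the evolution up to time \(t\) does not change when the later runs are altered.

General policies may split servers and share input material, whereas elementary ones do neither. Under an elementary policy, a buffer decreases only from a level of at least \(2J\beta\), and then by at most \(J\beta\). Hence (a) is automatic, and every unfinished run can be given its own material.

Fix a discount rate \(\gamma>0\). The \emph{occupation measure} of a measurable process \(Z\) with values in \(\R^d_+\) is the probability measure
\[
\mu(dt,dy):=\gamma e^{-\gamma t}\,P(Z_t\in dy)\,dt\quad\text{on }\R_+\times\R^d_+ .
\]
We denote by \(\cD^n(z)\) the set of occupation measures of \(Z^n_t:=Q(nt)/\sqrt n\), over all policies with initial state \(z\).

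Next, we define the limit. The cone \(K=\{sRx\colon s\geq0,x\in\Lambda\}\) is generated by the finite set \(R\mathcal S\). Thus there is a matrix \(G\) such that
\[
K=\{u\in\R^d\colon Gu\geq0\}.
\]
We call \(GZ\) the \emph{workload} of \(Z\).

\begin{definition}\label{def:diff}
A \emph{diffusion control} with initial state \(z\) consists of a filtered probability space satisfying the usual conditions and of progressively measurable processes \(\alpha\), \(X\) and \(Z\), with values in \(\Lambda_0\), \(\R^d\) and \(\R^d_+\), such that:
\begin{enumerate}
\item[(a)] \(X\) is a continuous semimartingale with \(X_0=0\) and characteristics \((\int_0^\cdot b(\alpha_s)ds,\int_0^\cdot\Gamma(\alpha_s)ds)\);
\item[(b)] almost surely, \(G(Z-z-X)\) is nonnegative and nondecreasing.
\end{enumerate}
The set of occupation measures of all such \(Z\) is denoted by \(\cC(z)\).
\end{definition}

\begin{example}[A tandem line with two methods]
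Jobs arrive at rate one and visit two servers in turn. The first server can choose between two methods with \(\xi=e_2-e_1\). The second has a single method with \(\xi=-e_2\). All mean processing times tend to one. Then \(\Lambda_0\) is the segment of mixtures of the two methods, and
\[
K=\{u\colon u_1\geq0,\ u_1+u_2\geq0\}.
\]
A method whose processing time has mean \(1-c/\sqrt n\) and limiting variance \(s^2\) contributes the drift \(c(e_2-e_1)\) and the covariance \(s^2(e_2-e_1)(e_2-e_1)^\top\). The controller therefore trades speed against variability, with a two-dimensional workload. Neither \cite{BG12} nor \cite{ACR1} covers this network.
\end{example}

\subsection{The Convergence Result}

Fix \(p\in[1,q)\) and put \(m_p(\mu):=\int|y|^p\,\mu(dt,dy)\). A controller can let the queues grow at will, so we cut the sets off by a moment bound:
\[
\cD^n_r(z):=\{\mu\in\cD^n(z)\colon m_p(\mu)\leq r\},\qquad \cC_r(z):=\{\mu\in\cC(z)\colon m_p(\mu)\leq r\}.
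\]
Let \(\mathsf p\) be any metric for the weak convergence of probability measures on \(\R_+\times\R^d_+\), and let \(\mathsf h\) be the associated Hausdorff distance.

\begin{theorem}\label{theo:main}
Let \(z^n\to z\) in \(\R^d_+\).
\begin{enumerate}
\item[\textup{(i)}] The sets \(\cD^n(z^n)\) are nonempty, \(\cC(z)\) is convex, \(r_*:=\inf_{\cC(z)}m_p\) is finite, and every \(\cC_r(z)\) is compact.
\item[\textup{(ii)}] For every \(r>r_*\),
\[
\mathsf h(\cD^n_r(z^n),\cC_r(z))\to0,\quad n\to\infty.
\]
\item[\textup{(iii)}] Let \(g\colon\R^d_+\to\R\) be continuous, with \(C^{-1}|y|^p-C\leq g(y)\leq C(1+|y|^p)\) for some \(C>0\). Then
\[
\inf_{\mu\in\cD^n(z^n)}\int g\,d\mu\to\min_{\mu\in\cC(z)}\int g\,d\mu,\quad n\to\infty.
\]
\end{enumerate}
The same holds for any smaller class of policies that contains the elementary ones. In \textup{(iii)}, elementary policies without randomization suffice.
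\end{theorem}

\begin{discussion}
No criticality is assumed. If there is so much spare capacity that \(K=\R^d\), the limit in (iii) is simply \(\min g\).

The theorem has limitations. Our policies interrupt runs and resume them later. They are built from a nearly optimal diffusion control, so they do not replace the explicit policies of \cite{AK,ACR2,BW,DL} where those are available. We obtain no rate of convergence, and we do not treat long-run average costs.
\end{discussion}

\section{Brownian Control Problems and Parallel Server Systems}\label{sec:app}

We now specialize the theorem to the two settings discussed in the introduction and record a consequence for several criteria.

\subsection{Brownian Control Problems}

In Harrison's model \cite{H00}, \(\Lambda\) is given by \(x\geq0\), capacity constraints \(Ax\leq\mathbf 1\), and \(x_j=1\) for the uncontrolled arrival streams. The heavy traffic assumption provides a unique mode \(x^*\), and \(Ax^*=\mathbf 1\). Then \(X\) is a Brownian motion with drift \(b(x^*)\) and covariance \(\Gamma(x^*)\). The cone \(K\) is the image under \(R\) of the tangent cone of \(\Lambda\) at \(x^*\). It consists of the displacements caused by reallocating effort without overloading a server and without running a nonbasic activity at a negative rate. Definition~\ref{def:diff} is thus the Brownian control problem, stated in terms of the workload as in \cite{HVM}. Theorem~\ref{theo:main}~(iii) identifies its value as the limit of the optimal holding costs, with no restriction to unitary networks.

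\subsection{Parallel Server Systems}

Jobs of class \(i\) arrive at a limiting rate \(\lambda_i>0\), server \(k\) processes them at a limiting rate \(\nu_{ik}\geq0\), and each job leaves after one service. Remark~\ref{rem:open} applies. Assume that the static planning problem is critical, i.e., that the smallest possible maximal server load equals one. Its solutions are then the modes. The dual cone of \(K\) is
\[
\Big\{y\colon\langle y,\lambda\rangle\geq\sum_k\max_i\,(y_i\nu_{ik})^+\Big\}.
\]
It is generated by the class components of the optimal dual solutions, which are nonnegative. If the dual solution is unique, as in \cite{ACR1}, with class component \(y^*\), we may take \(G=(y^*)^\top\).

\begin{corollary}
In this situation, let \(g(y)=\langle h,y\rangle\) with all \(h_i>0\). For any number of classes and servers, the optimal costs converge to
\[
\min_{i\colon y^*_i>0}\frac{h_i}{y^*_i}\ \cdot\ \inf E\int_0^\infty\gamma e^{-\gamma t}W_t\,dt .
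\]
The infimum runs over all scalar processes
\[
W_t=\langle y^*,z\rangle+\int_0^t\langle y^*,b(\alpha_s)\rangle\,ds+\int_0^t\langle y^*,\Gamma(\alpha_s)y^*\rangle^{1/2}\,dB_s+L_t\geq0,
\]
where \(B\) is a Brownian motion, \(\alpha\) is progressively measurable with values in \(\Lambda_0\), and \(L\) is progressively measurable, nonnegative and nondecreasing.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theo:main}~(iii) with \(p=1\). The workload of a diffusion control has the displayed form. Conversely, take such a \(W\) with martingale part \(M\). Write \(\Gamma=\Gamma(\alpha)\), \(\sigma^2=\langle y^*,\Gamma y^*\rangle\) and \(k=\sigma^{-2}\Gamma y^*\), with \(k=0\) if \(\sigma=0\). With an independent Brownian motion \(B'\), set
\[
dX=b(\alpha)\,dt+k\,dM+(\Gamma-\sigma^2kk^\top)^{1/2}\,dB'.
\]
Then \(X\) satisfies Definition~\ref{def:diff}~(a), and \(W=\langle y^*,z+X\rangle+L\). Finally, the cheapest state with workload \(W_t\) holds all jobs in a buffer that minimizes \(h_i/y^*_i\).
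\end{proof}

This is the workload control problem of \cite{ACR1}. The lower bound proved there is therefore asymptotically attained.

\subsection{Achievable Regions}

Return to a general network and let \(z^n\to z\). Let \(\mathcal A^n\) be the set of \(c\in\R^d\) such that \(c\geq\int y\,d\mu\) for some \(\mu\in\cD^n(z^n)\). Define \(\mathcal A\) in the same way from \(\cC(z)\).

\begin{corollary}
Every accumulation point of a sequence \(c^n\in\mathcal A^n\) lies in \(\mathcal A\), and every point of \(\mathcal A\) is the limit of such a sequence.
\end{corollary}

\begin{proof}
Along a subsequence on which \(c^n\) converges, the associated measures are tight. The first claim follows from Proposition~\ref{prop:upper} below and lower semicontinuity. The second follows from Proposition~\ref{prop:lower} with \(p=1\).
\end{proof}

\section{Martingale Properties of the Driver}\label{sec:driver}

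From now on, \(z^n\to z\) is fixed. Given a policy \(T\) for the \(n\)-th network, put \(\bar T^n_t:=T(nt)/n\) and define the \emph{driver}
\begin{equation}\label{eq:driver}
X^n_t:=Z^n_t-z^n-\sqrt n\,R\bar T^n_t .
\end{equation}
It can be computed from the observed past. With \(\hat F^n_j(s):=(F^n_j(ns)-nsR^n_j)/\sqrt n\), we have
\begin{equation}\label{eq:driver2}
X^n_t=\sum_j\hat F^n_j(\bar T^n_{j,t})+\sum_j\sqrt n\,(R^n_j-R_j)\,\bar T^n_{j,t}.
\end{equation}

We say that a random variable \(\Phi\) is \emph{known at time \(t\)} if \(\Phi\1_{\{\kappa(nt)=k\}}\) is \(\cG^n_k\)-measurable for every \(k\). By Definition~\ref{def:policy}~(b), this holds for \(\zeta\) and for the paths of \((Z^n,X^n,\bar T^n)\) up to time \(t\). As \(\kappa\) is nondecreasing, whatever is known at time \(s\) is known at every later time. For \(\theta\in\R^d\), set
\[
\cE_t(X,T):=\exp\Big(\mathsf i\langle\theta,X_t-b(T_t)\rangle+\tfrac12\langle\theta,\Gamma(T_t)\theta\rangle\Big).
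\]

\begin{lemma}\label{lem:driver}
Take an arbitrary sequence of policies.
\begin{enumerate}
\item[\textup{(i)}] \(E[\sup_{s\leq t}|X^n_s|^q]\leq C(1+t)^q\), where \(C\) depends neither on \(n\) nor on the policy.
\item[\textup{(ii)}] The sequence \((X^n,\bar T^n)\) is tight in the Skorokhod space, and its limit points have continuous paths.
\item[\textup{(iii)}] If \(s<t\), and the variables \(\Phi^n\) are uniformly bounded and known at time \(s\), then
\[
E\big[\Phi^n\big(\cE_t(X^n,\bar T^n)-\cE_s(X^n,\bar T^n)\big)\big]\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S^n_j(k):=\sum_{l\leq k}\eta^n_{j,l}\) and \(\rho^n_{j,k}:=v^n_{j,k}+|\xi^n_{j,k}|\). Directly from the definitions,
\begin{equation}\label{eq:rem}
\big|F^n_j(s)-sR^n_j-S^n_j(N^n_j(s)+1)\big|\leq C\rho^n_{j,N^n_j(s)+1}.
\end{equation}

(i) There is a \(c>0\) with \(P(v^n_{j,1}>c)\geq c\) for all \(n\). Hence the stopping time \(\tau:=N^n_j(nt)+1\) is dominated by a negative binomial variable, and \(E[\tau^{q/2}]\leq C(1+nt)^{q/2}\). The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{B73} and Wald's identity give
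\[
E\Big[\max_{k\leq\tau}|S^n_j(k)|^q\Big]+E\Big[\max_{k\leq\tau}|\rho^n_{j,k}|^q\Big]\leq C\big(E[\tau^{q/2}]+E[\tau]\big).
\]
By \eqref{eq:rem}, \(E[\sup_{s\leq t}|\hat F^n_j(s)|^q]\leq C(1+t)^{q/2}\). Now use \eqref{eq:driver2} and \(|\bar T^n_t|\leq Ct\).

(ii) Uniform integrability of the squares gives Lindeberg's condition. Thus \(S^n_j(\lfloor n\,\cdot\rfloor)/\sqrt n\) converges in law to a Brownian motion, and \(\max_{k\leq An}\rho^n_{j,k}/\sqrt n\to0\) in probability for every \(A>0\). Moreover, \(N^n_j(ns)/n\to s/\bar v_j\) locally uniformly in probability. By \eqref{eq:driver2} and \eqref{eq:rem}, locally uniformly in \(t\),
\begin{equation}\label{eq:approx}
X^n_t=\frac1{\sqrt n}\sum_jS^n_j(\kappa_j(nt))+b(\bar T^n_t)+o_P(1),\qquad \frac{\kappa_j(nt)}n=\frac{\bar T^n_{j,t}}{\bar v_j}+o_P(1).
\end{equation}
The claim follows because the paths of \(\bar T^n\) have a common Lipschitz constant.

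(iii) Again by uniform integrability,
\[
\varphi^n_j:=E\big[e^{\mathsf i\langle\theta,\eta^n_{j,1}\rangle/\sqrt n}\big]=1-\frac{\bar v_j\langle\theta,\Gamma_j\theta\rangle}{2n}+o(1/n).
\]
Choose \(A\) so large that \(k^*:=(\lceil An\rceil,\dots,\lceil An\rceil)\) satisfies \(P(\kappa(nt)\leq k^*)\to1\). For large \(n\) and \(k\leq k^*\), the variables
\[
M^n(k):=\prod_je^{\mathsf i\langle\theta,S^n_j(k_j)\rangle/\sqrt n}\,(\varphi^n_j)^{-k_j}
\]
are uniformly bounded. By independence, \(M^n(k)=E[M^n(k^*)\mid\cG^n_k]\). Let \(r\in\{s,t\}\). Summing over the events \(\{\kappa(nr)=k\}\), we obtain
\begin{align*}
E\big[\Phi^nM^n(\kappa(nr))\1_{\{\kappa(nr)\leq k^*\}}\big]&=E\big[\Phi^nM^n(k^*)\1_{\{\kappa(nr)\leq k^*\}}\big]\\
&=E[\Phi^nM^n(k^*)]+o(1).
\end{align*}
By \eqref{eq:approx} and boundedness, the left side equals \(E[\Phi^n\cE_r(X^n,\bar T^n)]+o(1)\). Subtract the identities for \(r=t\) and \(r=s\).
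\end{proof}

We combine part (iii) with the following standard fact \cite[Theorem~II.2.47]{JS}. Let \(X\) and \(T\) be continuous and adapted, with \(X_0=0\), \(T_0=0\) and \(T\) nondecreasing. If \(\cE(X,T)\) is a martingale for every \(\theta\), then \(X\) is a semimartingale with characteristics \((b(T),\Gamma(T))\).

\section{The Two Inclusions}\label{sec:incl}

\subsection{The ``Upper'' Part}

We first show that the networks cannot achieve more than the diffusion.

\begin{proposition}\label{prop:upper}
Suppose that \(\mu^n\in\cD^n(z^n)\) converges weakly, along a subsequence, to a probability measure \(\mu\). Then \(\mu\in\cC(z)\).
\end{proposition}

\begin{proof}
We work along the subsequence and take policies that generate \(\mu^n\). Since \(GRx\geq0\) on \(\Lambda\), the process
\[
L^n:=\sqrt n\,GR\bar T^n=G(Z^n-z^n-X^n)
\]
starts at zero and is nondecreasing. Therefore,
\[
P(|L^n_t|>A)\leq\int_t^{t+1}P(|L^n_s|>A)\,ds .
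\]
By the tightness of \((\mu^n)\) and Lemma~\ref{lem:driver}~(i), the right side tends to zero as \(A\to\infty\), uniformly in \(n\). Hence the random measures \(dL^n\) on \(\R_+\) are tight for the vague topology. Passing to a further subsequence, we may assume that \((X^n,\bar T^n,dL^n)\) converges in law to some \((X,T,dL)\). Put \(L_t:=dL([0,t])\). Let \((\cF_t)\) be the usual augmentation of the filtration generated by \(X\), \(T\) and \(\int_0^\cdot L_s\,ds\). The right-continuous process \(L\) is adapted to it.

By \eqref{eq:driver} and tightness, \(R\bar T^n\to0\) in \(e^{-\gamma t}dt\otimes P\)-measure. Thus \(RT\equiv0\). Also, \(T_t-T_s\in(t-s)\Lambda\) for \(s<t\). Consequently, \(T=\int_0^\cdot\alpha_s\,ds\) for a progressively measurable process \(\alpha\) with values in \(\Lambda_0\).

For each \(r\), the integral \(\int_0^rL_s\,ds=\int(r-s)^+\,dL_s\) is a vaguely continuous function of \(dL\). We apply Lemma~\ref{lem:driver}~(iii) to bounded continuous functions of \((X^n_r,\bar T^n_r,\int_0^rL^n_u\,du)\) at finitely many times \(r\leq s\). It follows that \(\cE(X,T)\) is a martingale for the unaugmented filtration, and, by continuity, for \((\cF_t)\). This proves part (a) of Definition~\ref{def:diff}.

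It remains to construct \(Z\). Set \(W:=G(z+X)+L\). For all but countably many \(t\), the variables \(GZ^n_t\) converge in law to \(W_t\). So the image of \(\mu\) under \((t,y)\mapsto(t,Gy)\) is
\[
\gamma e^{-\gamma t}\,P(W_t\in dw)\,dt .
\]
The cone \(G\R^d_+\) is closed and \(W\) is right-continuous. Hence, almost surely, \(W_t\in G\R^d_+\) for all \(t\).

Disintegrate \(\mu\) with respect to \((t,Gy)\). By \cite[Lemma~4.22]{Kal}, there is a Borel function \(f\) such that \(f(t,w,\zeta)\) has the conditional law of \(y\) given \((t,w)\), where \(\zeta\) is uniform. Wherever \(f(t,w,\cdot)\) leaves the fibre \(\{y\geq0\colon Gy=w\}\), replace its value by the point of least norm in that fibre. This changes the conditional laws only for a null set of pairs \((t,w)\). Finally, add an independent uniform variable \(\zeta\) to \(\cF_0\) and set \(Z_t:=f(t,W_t,\zeta)\). Then \(Z\) is progressively measurable, \(G(Z-z-X)=L\), and the occupation measure of \(Z\) is \(\mu\).
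\end{proof}

\subsection{The ``Lower'' Part}

Let \(\mathbb H:=L^p(\gamma e^{-\gamma t}dt;\R^d)\). For a process \(Y\), write \(\|Y\|:=E[|Y|^p_{\mathbb H}]^{1/p}\). The \(L^p\)-norm of a random variable is denoted by \(\|\cdot\|_p\). The converse inclusion holds at the level of paths.

\begin{proposition}\label{prop:lower}
Let \((\alpha,X,Z)\) be a diffusion control with initial state \(z\) and \(\|Z\|<\infty\). There are elementary policies with initial states \(z^n\) such that the laws of \(Z^n\) converge to the law of \(Z\) in the \(p\)-Wasserstein distance on \(\mathbb H\). In particular, the occupation measures converge weakly and with their \(p\)-th moments.
\end{proposition}

\begin{proof}
Fix \(\eps\in(0,1)\). By a diagonal argument, it is enough to find policies for which the limit superior of the Wasserstein distance is at most \(C\eps\). Constants named \(C\) do not depend on \(\eps\), constants named \(C_\eps\) may, and neither depends on \(n\). We first replace the control by a finite decision tree that reads rounded increments of the driver. We then run this tree in the network, together with the filling rule.

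\smallskip
\emph{Step 1: A finite decision tree.}
After extending the probability space, we may write
\[
X=\int_0^\cdot b(\alpha_s)\,ds+\int_0^\cdot\Gamma(\alpha_s)^{1/2}\,dB_s
\]
with a Brownian motion \(B\). As \(\|Z\|<\infty\), there is an \(H\geq1\) with
\begin{equation}\label{eq:tail}
\int_H^\infty\gamma e^{-\gamma t}\big(E|Z_t|^p+E|Z_H|^p+(1+t)^p\big)\,dt\leq\eps^p .
\end{equation}
For \(0<s<\delta\), consider the grid \(0=t_0<\dots<t_N=H\) whose interior points are the elements of \((s+\delta\mathbb Z)\cap(0,H)\). Put \(t_{N+1}:=\infty\). Let \(\bar Z\) equal \(z\) on \([t_0,t_1)\) and \(Z_{t_k}\) on \([t_k,t_{k+1})\) for \(1\leq k\leq N\). For \(f:=(Z,\alpha)\1_{[0,H]}\), extended by zero to \(\R\),
\[
\frac1\delta\int_0^\delta E\int_\R\big|f_t-f_{s+\delta\lfloor(t-s)/\delta\rfloor}\big|^p\,dt\,ds=\frac1\delta\int_0^\delta E\int_\R|f_t-f_{t-r}|^p\,dt\,dr .
\]
This tends to zero with \(\delta\), because translations are continuous in \(L^p\). So there are grids of arbitrarily small mesh on which sampling approximates \((Z,\alpha)\) on \([0,H]\) arbitrarily well, and on which all \(Z_{t_k}\) belong to \(L^p\).

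Approximate each \(\alpha_{t_k}\) by a finitely valued, \(\cF_{t_k}\)-measurable mode \(a_k\). Define \(X'\) like \(X\), with the same \(B\), but with the mode \(a_k\) on \([t_k,t_{k+1})\). The map \(\Gamma^{1/2}\) is continuous on the compact set \(\Lambda_0\). By the Burkholder--Davis--Gundy inequality and \eqref{eq:tail}, we can arrange that
\begin{equation}\label{eq:sample}
\|Z-\bar Z\|\leq3\eps,\qquad \Big\|\sup_{t\leq H}|X_t-X'_t|\Big\|_p\leq\eps .
\end{equation}
We also take \(\delta\) so small that every process \(X''\) as in Definition~\ref{def:diff}~(a) satisfies
\begin{equation}\label{eq:osc}
\|\osc(X'')\|_p\leq\eps,\qquad\text{where }\ \osc(X''):=\max_{k<N}\ \sup_{t_k\leq t\leq t_{k+1}}|X''_t-X''_{t_k}| .
\end{equation}
This is possible since \(E[\osc(X'')^\ell]\leq C_\ell H\delta^{\ell/2-1}\) for \(\ell>2\) and \(\delta\leq1\).

Let \(U_k:=\bar Z_{t_k}-z-X_{t_k}\). Then \(U_0=0\), and \(U_k-U_{k-1}\in K\) by Definition~\ref{def:diff}~(b). Put \(u_0:=0\). For \(1\leq k\leq N\), choose a finitely valued, \(\cF_{t_k}\)-measurable \(u_k\in K\) with
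\[
\|u_k-(U_k-U_{k-1})\|_p\leq\eps/N .
\]

For \(k<N\) and a mode \(a\), let \(\mathcal N_{k,a}\) be the Gaussian law with mean \((t_{k+1}-t_k)b(a)\) and covariance \((t_{k+1}-t_k)\Gamma(a)\). Only finitely many modes occur as values of \(a_0,\dots,a_N\). We choose a finitely valued Borel map \(c\colon\R^d\to\R^d\) such that, for all these modes and all \(k<N\),
\begin{equation}\label{eq:round}
c\text{ is }\mathcal N_{k,a}\text{-a.e. continuous},\qquad \int|y-c(y)|^p\,\mathcal N_{k,a}(dy)\leq(\eps/N)^p .
\end{equation}
For instance, round to the centers of small cubes inside a large box and set \(c=0\) outside. The faces can be placed so that they carry no mass, even if the Gaussian laws are degenerate. Define
\begin{equation}\label{eq:skeleton}
c_k:=c(X'_{t_{k+1}}-X'_{t_k}),\qquad y_k:=z+\sum_{l\leq k}u_l+\sum_{l<k}c_l ,
\end{equation}
and let \(\bar y\) equal \(y_k\) on \([t_k,t_{k+1})\). The preceding choices give \(\|\max_k|y_k-\bar Z_{t_k}|\|_p\leq3\eps\). As \(\bar Z\geq0\), we get
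\begin{equation}\label{eq:skelbound}
\|\bar y-Z\|\leq6\eps,\qquad \big\|\max_k|y_k^-|\big\|_p\leq3\eps .
\end{equation}

Consider the finitely valued sequence
\begin{equation}\label{eq:history}
(a_0,u_0),\ c_0,\ (a_1,u_1),\ c_1,\ \dots,\ c_{N-1},\ (a_N,u_N).
\end{equation}
Given its predecessors, \(c_k\) has the law \(\mathcal N_{k,a_k}\circ c^{-1}\). For each of the finitely many possible histories, draw in advance, and independently, a decision \((a_k,u_k)\) from its conditional law given that history. On histories of probability zero, use any one of the finitely many decisions. These draws form a finitely valued variable \(\zeta'\), which we realize as a function of \(\zeta\). We obtain maps \(f_k\) with the following property. If
\begin{equation}\label{eq:tree}
(a_k,u_k)=f_k(\zeta',c_0,\dots,c_{k-1}),
\end{equation}
and if \(c_k\) has the conditional law \(\mathcal N_{k,a_k}\circ c^{-1}\) given \((\zeta',c_0,\dots,c_{k-1})\), then the resulting sequence has the same law as \eqref{eq:history}.

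\smallskip
\emph{Step 2: The policy.}
Time is now measured on the scale of \(Z^n\). Write each possible value of \(u_k\) as \(u=s(u)Rx(u)\), with \(s(u)\geq0\) and \(x(u)\in\Lambda\). At time \(t_k\), the controller computes \(c^n_{k-1}:=c(X^n_{t_k}-X^n_{t_{k-1}})\) if \(k\geq1\), and obtains \((a^n_k,u^n_k)\) from \eqref{eq:tree}. If \(u^n_k\neq0\), it appends to a list the order to use \(x(u^n_k)\) for a total time \(s(u^n_k)/\sqrt n\). At a time \(t\in[t_k,t_{k+1})\), the \emph{nominal allocation} is chosen as follows.
\begin{enumerate}
\item[(R1)] If some buffer holds less than \(2J\beta\) units, use \(x^{(i)}\), where \(i\) is the first such buffer.
\item[(R2)] Otherwise, if the list contains an unfinished order, work on the oldest one.
\item[(R3)] Otherwise, use the mode \(a^n_k\).
\end{enumerate}
Only finitely many nominal allocations can occur. Write each of them as a convex combination of schedules with positive weights. While it is nominal, run through these schedules cyclically, in the given proportions and with cycle length \(1/n\). Each allocation keeps its own position in its cycle when it is interrupted. The cumulative nominal allocation \(A^n\) then satisfies
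\begin{equation}\label{eq:cycle}
\sup_{t\geq0}|\bar T^n_t-A^n_t|\leq C_\eps/n .
\end{equation}

The nominal allocation changes only at grid times and when a run or an order is completed. Thus there are finitely many switches in bounded time, and the construction is well defined. Under (R1), Standing Assumption~\ref{SA:3} shows that only activities with inputs among the buffers \(1,\dots,i-1\) are used. Under (R2) and (R3), no buffer is below \(2J\beta\). Hence the policy is elementary.

Let \(\tau^n_i(t)\) be \(\sqrt n\) times the time in \([0,t]\) during which (R1) prescribes \(x^{(i)}\). Let \(U^n_t\) be the contribution of (R2) to \(\sqrt n\,RA^n_t\). Each completed order \(u\) adds exactly \(u\) to \(U^n\). Rule (R3) contributes nothing to \(RA^n\). By \eqref{eq:driver},
\[
Z^n=Y^n+\sum_i\tau^n_i\,Rx^{(i)},\qquad Y^n:=z^n+X^n+U^n+\sqrt n\,R(\bar T^n-A^n).
\]
All vectors \(Rx^{(l)}\) are nonnegative. At any time \(s\) at which (R1) prescribes \(x^{(i)}\), we therefore have
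\[
(Y^n_s)_i+\tau^n_i(s)\,(Rx^{(i)})_i\leq(Z^n_s)_i<2J\beta/\sqrt n .
\]
The function \(\tau^n_i\) is continuous and grows only at such times. Since \((Rx^{(i)})_i>0\), this yields the key estimate
\begin{equation}\label{eq:reflection}
|Z^n_t-Y^n_t|+\sum_i\tau^n_i(t)\leq C\Big(\frac1{\sqrt n}+\sup_{s\leq t}|(Y^n_s)^-|\Big).
\end{equation}
As \(|U^n|\leq C_\eps\), it follows in particular that
\begin{equation}\label{eq:crude}
|Z^n_t|+\sum_i\tau^n_i(t)\leq C_\eps\Big(1+\sup_{s\leq t}|X^n_s|\Big).
\end{equation}
By Lemma~\ref{lem:driver}~(i), the time spent under (R1) and (R2) in a bounded interval is thus \(O_P(n^{-1/2})\). This has two consequences. First, the event \(\Omega_n\) that every order is completed within time \(n^{-1/4}\) of being issued satisfies \(P(\Omega_n)\to1\). Second, locally uniformly in \(t\),
\begin{equation}\label{eq:fluid}
\bar T^n_t=\sum_{k=0}^N(t\wedge t_{k+1}-t\wedge t_k)\,a^n_k+o_P(1).
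\end{equation}

\smallskip
\emph{Step 3: Identification of the limit.}
By Lemma~\ref{lem:driver}~(ii), every subsequence has a further subsequence along which
\[
(\zeta',X^n,\bar T^n,a^n,u^n,c^n)\to(\zeta'',X'',T'',a'',u'',c'')\quad\text{in law}.
\]
By \eqref{eq:fluid}, \(T''\) has the derivative \(a''_k\) on \((t_k,t_{k+1})\). Consider the filtration generated by \(X''\) in which \(\zeta''\) is revealed at time zero and \((c''_{k-1},a''_k,u''_k)\) at time \(t_k\). The corresponding variables in the network are known at these times. By Lemma~\ref{lem:driver}~(iii), \(\cE(X'',T'')\) is a martingale for every \(\theta\). Hence \(X''\) has the characteristics \((b(T''),\Gamma(T''))\). Given the past at time \(t_k\), its increment over \([t_k,t_{k+1}]\) has the law \(\mathcal N_{k,a''_k}\).

By \eqref{eq:round} and the continuous mapping theorem, \(c''_k=c(X''_{t_{k+1}}-X''_{t_k})\). The relation \eqref{eq:tree} involves only finitely valued variables and passes to the limit as well. By Step 1, \((a'',u'',c'')\) has the law of \eqref{eq:history}.

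Define \(y^n_k\) and \(\bar y^n\) from \((u^n,c^n)\) as in \eqref{eq:skeleton}. These take values in a fixed finite set. We have shown that the law of \(\bar y^n\) converges to the law of \(\bar y\), and thus also in the \(p\)-Wasserstein distance on \(\mathbb H\). Further, set
\[
e_n:=|z^n-z|+\sup_{t\geq0}\sqrt n\,|R(\bar T^n_t-A^n_t)|+\sum_{k<N}|X^n_{t_{k+1}}-X^n_{t_k}-c^n_k|+\osc(X^n).
\]
As \(p<q\), Lemma~\ref{lem:driver}~(i) shows that \((e_n^p)\) is uniformly integrable. From \eqref{eq:osc}, \eqref{eq:round}, \eqref{eq:skelbound} and \eqref{eq:cycle}, we conclude that
\begin{equation}\label{eq:errors}
\limsup_{n\to\infty}\|e_n\|_p\leq2\eps,\qquad \limsup_{n\to\infty}\big\|\max_k|(y^n_k)^-|\big\|_p\leq3\eps .
\end{equation}

\smallskip
\emph{Step 4: The tracking error.}
Let \(\omega_n(t):=\sup_{H\leq s\leq t}|X^n_s-X^n_H|\) for \(t\geq H\), and \(\omega_n(t):=0\) for \(t<H\). By Lemma~\ref{lem:driver}~(i) and \eqref{eq:tail}, \(\|\omega_n\|\leq C\eps\).

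Take \(n\) so large that \(n^{-1/4}\) is smaller than every grid spacing, and work on \(\Omega_n\). For \(t\in[t_k,t_{k+1})\), we have
\[
U^n_t=\sum_{l<k}u^n_l+\vartheta\,u^n_k
\]
for some \(\vartheta\in[0,1]\). We may take \(\vartheta=1\) if \(k=0\) or \(t\geq t_k+n^{-1/4}\), and then
\[
|Y^n_t-y^n_k|\leq e_n+\omega_n(t).
\]
At the remaining times, \(Y^n_t\) is within \(2e_n+\omega_n(t)\) of \(\vartheta y^n_k+(1-\vartheta)y^n_{k-1}\). Since \(y\mapsto|y^-|\) is convex and \(1\)-Lipschitz, we get, for all \(t\),
\[
\sup_{s\leq t}|(Y^n_s)^-|\leq\max_k|(y^n_k)^-|+2e_n+\omega_n(t).
\]
By \eqref{eq:reflection}, on \(\Omega_n\) and outside the intervals \([t_k,t_k+n^{-1/4})\),
\[
|Z^n_t-\bar y^n_t|\leq C\Big(n^{-1/2}+\max_k|(y^n_k)^-|+e_n+\omega_n(t)\Big).
\]
The excluded part of \(\R_+\times\Omega\) has vanishing \(e^{-\gamma t}dt\otimes P\)-measure. By \eqref{eq:crude} and Lemma~\ref{lem:driver}~(i), \(Z^n-\bar y^n\) is bounded in \(L^q\) for this measure. Hence the excluded part is negligible in \(L^p\). With \eqref{eq:errors}, we obtain
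\[
\limsup_{n\to\infty}\|Z^n-\bar y^n\|\leq C\eps .
\]
The triangle inequality, Step 3 and \eqref{eq:skelbound} now give the required bound on the Wasserstein distance.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:pf}

\subsection{Part (i)}

The rules (R1) and (R3), with a fixed mode, define an elementary policy for every \(n\). Thus \(\cD^n(z^n)\neq\emptyset\). Two diffusion controls can be mixed by a coin toss at time zero, so \(\cC(z)\) is convex.

By Standing Assumption~\ref{SA:3}, a multiple \(u\) of \(\sum_iRx^{(i)}\in K\) has all coordinates at least one. For a constant mode, the process
\[
Z_t:=z+X_t+u\,\sup_{s\leq t}|X_s|
\]
defines a diffusion control with \(\|Z\|<\infty\). Hence \(r_*<\infty\).

The set \(\cC_r(z)\) is tight, since the time marginal is fixed and the moments are bounded. Let \(\mu_l\in\cC_r(z)\) converge to \(\mu\). By Proposition~\ref{prop:lower}, there are \(n_l\uparrow\infty\) and \(\mu'_l\in\cD^{n_l}(z^{n_l})\) with \(\mathsf p(\mu_l,\mu'_l)\leq1/l\). Proposition~\ref{prop:upper} gives \(\mu\in\cC(z)\), and \(m_p(\mu)\leq r\) by lower semicontinuity. So \(\cC_r(z)\) is compact.

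\subsection{Part (ii)}

Let \(\mu\in\cC_r(z)\), and pick \(\mu_*\in\cC(z)\) with \(m_p(\mu_*)<r\). For \(\eps\in(0,1)\), the measure \((1-\eps)\mu+\eps\mu_*\) belongs to \(\cC(z)\) and has a \(p\)-th moment smaller than \(r\). Its approximations from Proposition~\ref{prop:lower} therefore lie in \(\cD^n_r(z^n)\) for large \(n\). Letting \(\eps\to0\), we see that \(\mathsf p(\mu,\cD^n_r(z^n))\to0\). These functions of \(\mu\) are \(1\)-Lipschitz, so the convergence is uniform on the compact set \(\cC_r(z)\).

Conversely, every sequence \(\mu^n\in\cD^n_r(z^n)\) is tight. By Proposition~\ref{prop:upper} and lower semicontinuity, its accumulation points lie in \(\cC_r(z)\). Thus \(\mathsf p(\mu^n,\cC_r(z))\to0\). The two statements together are the Hausdorff convergence.

\subsection{Part (iii)}

Let \(V^n\) and \(V\) be the infima over \(\cD^n(z^n)\) and \(\cC(z)\). By the bounds on \(g\), the value \(V\) is finite, and every \(\mu\in\cC(z)\) with finite cost has \(m_p(\mu)<\infty\). Proposition~\ref{prop:lower} provides elementary policies whose costs converge to \(\int g\,d\mu\). Hence \(\limsup_nV^n\leq V\).

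Now take \(\mu^n\in\cD^n(z^n)\) with \(\int g\,d\mu^n\leq V^n+1/n\). The lower bound on \(g\) makes this sequence tight. Pass to a weakly convergent subsequence along which \(V^n\) tends to its limit inferior. By Proposition~\ref{prop:upper}, the limit \(\mu\) lies in \(\cC(z)\). Since \(g\) is continuous and bounded from below,
\[
V\leq\int g\,d\mu\leq\liminf_{n\to\infty}V^n .
\]
So \(V^n\to V\), and \(\mu\) is a minimizer.

Proposition~\ref{prop:upper} holds for all policies, and Proposition~\ref{prop:lower} uses only elementary ones. The proof therefore applies to every class in between. Finally, the cost of a randomized elementary policy is an average over finitely many values of \(\zeta'\). Fixing the best value removes the randomization. \qed

\end{document}
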